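\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\card}{\operatorname{card}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Superattracting fixed points without path families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Nicks estimated the distortion of small spherical shells under a quasiregular mapping, and deduced that orbits approach a strongly superattracting fixed point at comparable rates. We give a short proof of both theorems, with the same exponents, by slicing a single volume integral along spheres and radii. No modulus inequality is needed. The linear distortion theorem and the local H\"older estimates, which are quoted in the original proof, become consequences.
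\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Under iteration of $z\mapsto z^d$, where $d\ge2$, the quantity $\log|z|$ is multiplied by $d$ at each step. Any two orbits in the punctured unit disc therefore tend to $0$ at the same logarithmic rate, up to a constant factor. B\"ottcher's Theorem transfers this observation to every superattracting fixed point of a holomorphic function; see \cite{Milnor}.

Fletcher and Nicks \cite{FN} showed that the comparison between orbits survives for quasiregular mappings of $\R^n$, $n\ge2$, even though a single orbit need not have a definite rate of convergence. The part of $d$ is played by the \emph{local index} $i(x,f)$, the least integer $m$ such that $f$ is at most $m$-to-one on some neighbourhood of $x$. We write $K_I(f)$ and $K_O(f)$ for the inner and outer dilatations, which are recalled in Section~\ref{sect:prelim}.

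\begin{definition}
Suppose that $f$ is a non-constant quasiregular mapping on a domain $E\subseteq\R^n$. Following \cite{FN}, a fixed point $x_0$ of $f$ is called \emph{strongly superattracting} when $i(x_0,f)>K_I(f)$. Its basin $\mathcal{A}(x_0)$ consists of the points whose orbits remain in $E$ and tend to $x_0$, and its backward orbit is $O^-(x_0)=\bigcup_{k\ge0}f^{-k}(x_0)$.
\end{definition}

\subsection{Statement of results}

We give a simpler proof of the two principal results of \cite{FN}. Let $l(x,r)$ and $L(x,r)$ be the minimum and the maximum of $|f(y)-f(x)|$ over the sphere $|y-x|=r$. The first result sharpens a lemma of Gutlyanski\u{\i}, Martio, Ryazanov and Vuorinen \cite[Lemma~3.9]{GMRV}.

\begin{theorem}[{\cite[Theorem 1.1]{FN}}]\label{thm:shell}
For a non-constant quasiregular mapping $f:E\to\R^n$ and a point $x\in E$, put
\[ \mu=(i(x,f)/K_I(f))^{1/(n-1)},\qquad \nu=(K_O(f)\,i(x,f))^{1/(n-1)}. \]
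There are a radius $r_0>0$ and a constant $C>1$, the latter determined by $n$, $K_O(f)$ and $i(x,f)$, for which
\[ T^{-\mu}\le\frac{L(x,r)}{l(x,Tr)}\le C^2T^{-\nu}
\qquad\mbox{and}\qquad
\frac{T^{-\mu}}{C^2}\le\frac{l(x,r)}{L(x,Tr)}\le T^{-\nu} \]
whenever $0<r<r_0$ and $0<T\le1$.
\end{theorem}

The second is the comparison between orbits.

\begin{theorem}[{\cite[Theorem 1.2]{FN}}]\label{thm:orbits}
Suppose that $x_0$ is a strongly superattracting fixed point of a quasiregular mapping $f:E\to\R^n$.
\begin{enumerate}
\item To each pair $x,y\in\mathcal{A}(x_0)\setminus O^-(x_0)$ there corresponds $N\in\N$ with
\[ |f^{k+N}(y)-x_0|<|f^k(x)-x_0| \quad\mbox{for all large } k. \]
\item To each compact set $F\subseteq\mathcal{A}(x_0)\setminus O^-(x_0)$ there correspond $\alpha>1$ and $j\in\N$ with
\[ \frac1\alpha<\frac{\log|f^k(x)-x_0|}{\log|f^k(y)-x_0|}<\alpha
\quad\mbox{for all } x,y\in F \mbox{ and } k\ge j. \]
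\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}

The argument in \cite{FN} rests on four theorems, all to be found in \cite{Rickman}. These are V\"ais\"al\"a's inequality (Corollary~II.9.2), the $K_O$-inequality (Theorem~II.2.4), the linear distortion theorem of Martio, Rickman and V\"ais\"al\"a (Theorem~II.4.3), and the local H\"older estimates of Martio and Srebro (Theorem~III.4.7). The first of them supplies the exponent $\mu$, and it depends in turn on path lifting and on Poletski\u{\i}'s lemma about the absolute continuity of lifted paths.

We use none of the four. Two observations make this possible. First, the image of a small sphere about $x$ wraps $i(x,f)$ times around $f(x)$, and one application of H\"older's inequality turns this into the exact exponent $\mu$. Second, linear distortion needs no separate argument, because it follows by telescoping from estimates on concentric shells. Beyond the definition, all that we take from quasiregular theory is the basic topology of these mappings and the change of variables formula.

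The individual techniques have a long history. Our estimate \eqref{eq:B} is the length--area argument behind the $K_O$-inequality, restricted to radii, and \eqref{eq:C} uses oscillation on spheres in the manner of Gehring \cite{GehringRings}. Measuring a ring by separating surfaces instead of connecting paths, as we do for \eqref{eq:A}, is the viewpoint of Gehring \cite{GehringExt} and Ziemer \cite{Ziemer}. For quasiconformal maps, Fletcher and Pratscher \cite{FP} used a related projection of slices to bound the growth of the mean radius from below, with an unspecified constant; their proof relies on Theorem~\ref{thm:shell}. The map $(\log|f|,f/|f|)$ and integrals of $J_f/|f|^n$ are central to the work of Kangasniemi and Onninen on quasiregular values, including their linear distortion theorem \cite{KO}. Finally, Section~\ref{sect:iter} keeps the idea of \cite[Section~4]{FN}, but applies it to pairs of points, which removes the need to iterate the functions $l$ and $L$.

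\section{Preliminaries}\label{sect:prelim}

We write $B(x,r)$ for the open ball with centre $x$ and radius $r$, and $S$ for the unit sphere in $\R^n$. The area of $S$ is $\omega$, and $d\theta$ denotes area measure divided by $\omega$, so that $\int_S d\theta=1$.

A continuous map $f\in W^{1,n}_{\mathrm{loc}}(E,\R^n)$ with Jacobian determinant $J_f$ is \emph{quasiregular} if, for some finite constants $K_O,K_I\ge1$,
\begin{equation}\label{eq:qr}
\max_{|h|=1}|f'(y)h|^n\le K_OJ_f(y)
\qquad\mbox{and}\qquad
J_f(y)\le K_I\min_{|h|=1}|f'(y)h|^n
\end{equation}
for almost every $y\in E$. The least such constants are $K_O(f)$ and $K_I(f)$.

We need two basic properties of a non-constant quasiregular mapping; see \cite[Section~I.4]{Rickman}. The first is Reshetnyak's theorem that $f$ is open, discrete and sense-preserving. For such a map, $i(x,f)$ is finite and agrees with the local topological degree, that is, with the degree of the self-map
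\[ \theta\mapsto\frac{f(x+r\theta)-f(x)}{|f(x+r\theta)-f(x)|} \]
of $S$ for all small $r>0$. The second is the change of variables formula
\begin{equation}\label{eq:cov}
\int_D\phi(f(y))J_f(y)\,dy=\int_{\R^n}\phi(w)\card\bigl(f^{-1}(w)\cap D\bigr)\,dw,
\end{equation}
valid for Borel sets $D\subseteq E$ and Borel functions $\phi\ge0$.

The remaining facts are standard Sobolev calculus. If $I$ is an open interval, then a continuous function in $W^{1,n}_{\mathrm{loc}}(I\times S)$ is locally absolutely continuous on almost every line $I\times\{\theta\}$ and is of class $W^{1,n}$ on almost every slice $\{t\}\times S$. The derivatives of these restrictions are the restrictions of the full derivative. Because $n>\dim S$, Morrey's inequality provides $c=c(n)>0$ such that
\begin{equation}\label{eq:morrey}
(\max v-\min v)^n\le c^{n-1}\int_S|\nabla v|^n\,d\theta
\end{equation}
for all continuous $v\in W^{1,n}(S)$. Lastly, a continuous map $g:S\to S$ of class $W^{1,n}$ satisfies
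\begin{equation}\label{eq:deg}
\deg g=\int_S J_g\,d\theta.
\end{equation}
For smooth $g$ this is Kronecker's formula. In general, mollifying $g$ and projecting radially onto $S$ gives smooth maps that converge to $g$ uniformly and in $W^{1,n}$, and both sides of \eqref{eq:deg} pass to the limit.

\section{Local behaviour of quasiregular mappings}\label{sect:local}

Let $f$ and $x$ be as in Theorem~\ref{thm:shell}. After translations, $x=f(x)=0$. We abbreviate $m=i(0,f)$, $K_O=K_O(f)$ and $K_I=K_I(f)$. Fix $t_1\in\R$ so that the closed ball of radius $e^{t_1}$ about $0$ lies in $E$, and so that on this ball $f$ is at most $m$-to-one and vanishes only at $0$. For $t\le t_1$ and $\theta\in S$, write
\[ f(e^t\theta)=e^{u(t,\theta)}g_t(\theta),\qquad u(t,\theta)\in\R,\quad g_t(\theta)\in S. \]
Each $g_t:S\to S$ has degree $m$. The quantities to be estimated are
\[ u^-(t)=\min_{\theta}u(t,\theta)=\log l(0,e^t),\qquad
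u^+(t)=\max_{\theta}u(t,\theta)=\log L(0,e^t). \]
Since $f(0)=0$, we can choose $t_0<t_1$ with $u^-(t)<u^-(t_1)$ for all $t<t_0$. Then
\begin{equation}\label{eq:mono}
u^+(s)\le u^+(t)\quad\mbox{and}\quad u^-(s)\le u^-(t)\qquad\mbox{for } s<t<t_0.
\end{equation}
Indeed, as $f$ is open, the maximum of $|f|$ over $\{|y|\le e^t\}$ and its minimum over $\{e^s\le|y|\le e^{t_1}\}$ are attained on the boundary. By the choice of $t_0$, the minimum occurs on the inner sphere.

Consider the map $G(t,\theta)=(u(t,\theta),g_t(\theta))$ into the cylinder $\R\times S$ with its product metric. The coordinate change $y=e^t\theta$ is conformal with scale factor $|y|$. Hence the singular values $\lambda_1\ge\dots\ge\lambda_n$ of $G'$ are those of $f'(y)$ multiplied by $|y|/|f(y)|$, and $G$ has Jacobian $J=|y|^nJ_f(y)/|f(y)|^n$. Since $|\nabla u|\le\lambda_1$ and $|J_{g_t}|\le\lambda_1\cdots\lambda_{n-1}=J/\lambda_n$, the definition \eqref{eq:qr} gives
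\begin{equation}\label{eq:point}
|\nabla u|^n\le K_OJ\qquad\mbox{and}\qquad |J_{g_t}|\le K_I^{1/n}J^{(n-1)/n}
\end{equation}
almost everywhere. (Where $J=0$ we have $G'=0$, and there is nothing to check.) Moreover, for $a\le b$, formula \eqref{eq:cov} gives the volume bound
\begin{equation}\label{eq:vol}
\iint_{\{a\le u\le b\}}J\,dt\,d\theta
=\frac1\omega\int_{\substack{|y|\le e^{t_1}\\ e^a\le|f(y)|\le e^b}}\frac{J_f(y)}{|f(y)|^n}\,dy
\le\frac m\omega\int_{e^a\le|w|\le e^b}\frac{dw}{|w|^n}=m(b-a).
\end{equation}
The next lemma comes from slicing this integral.

\begin{lemma}\label{lem:slice}
If $s<t<t_0$, then
\begin{align}
u^+(t)-u^-(s)&\ge\mu(t-s),\label{eq:A}\\
u^-(t)-u^+(s)&\le\nu(t-s),\label{eq:B}\\
u^+(s)-u^-(t)&\le c\nu(t-s)^{-1/(n-1)}.\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
For almost every $\tau\in(s,t)$, we have by \eqref{eq:deg}, \eqref{eq:point} and H\"older's inequality that
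\[ m=\int_SJ_{g_\tau}\,d\theta\le K_I^{1/n}\left(\int_SJ(\tau,\theta)\,d\theta\right)^{(n-1)/n}. \]
In other words, $\int_SJ(\tau,\theta)\,d\theta\ge m\mu$. By \eqref{eq:mono}, $u^-(s)\le u\le u^+(t)$ on $[s,t]\times S$. Thus \eqref{eq:vol} yields
\[ m\mu(t-s)\le\int_s^t\!\!\int_SJ\,d\theta\,d\tau\le m\bigl(u^+(t)-u^-(s)\bigr), \]
which is \eqref{eq:A}.

For the other two inequalities, let $a\le b$ be the numbers $u^+(s)$ and $u^-(t)$ arranged in order, and put $h=b-a$. We may assume that $h>0$. The truncation $v=\max\{a,\min\{u,b\}\}$ has gradient $\nabla u$ on $\{a<u<b\}$ and $0$ almost everywhere else. So \eqref{eq:point} and \eqref{eq:vol} give
\begin{equation}\label{eq:energy}
\int_s^t\!\!\int_S|\nabla v|^n\,d\theta\,d\tau\le K_Omh=\nu^{n-1}h.
\end{equation}

If $u^+(s)<u^-(t)$, then \eqref{eq:C} is trivial, and $v$ runs from $a$ to $b$ on \emph{every segment} $[s,t]\times\{\theta\}$. By H\"older's inequality, $h^n\le(t-s)^{n-1}\int_s^t|\nabla v|^n\,d\tau$ for almost every $\theta$. Integrating over $S$ and using \eqref{eq:energy}, we find that $h^n\le(t-s)^{n-1}\nu^{n-1}h$, which is \eqref{eq:B}.

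If $u^+(s)>u^-(t)$, then \eqref{eq:B} is trivial. Now $v$ takes both values $a$ and $b$ on \emph{every slice} $\{\tau\}\times S$ with $s<\tau<t$, because $u^-(\tau)\le a$ and $u^+(\tau)\ge b$ by \eqref{eq:mono}. By \eqref{eq:morrey}, $h^n\le c^{n-1}\int_S|\nabla v|^n\,d\theta$ for almost every such $\tau$. Integrating over $(s,t)$ and using \eqref{eq:energy}, we find that $(t-s)h^n\le(c\nu)^{n-1}h$, which is \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
For $t<t_0-1$, we apply \eqref{eq:C}, \eqref{eq:B} and \eqref{eq:C} in turn to the three terms in
\[ u^+(t)-u^-(t)=\bigl[u^+(t)-u^-(t+1)\bigr]+\bigl[u^-(t+1)-u^+(t-1)\bigr]+\bigl[u^+(t-1)-u^-(t)\bigr]. \]
The sum is at most $c\nu+2\nu+c\nu$. With $C=e^{2(c+1)\nu}$ and $r_0=e^{t_0-1}$, this says that
\begin{equation}\label{eq:lin}
L(0,r)\le C\,l(0,r)\qquad\mbox{for } 0<r<r_0.
\end{equation}
For $0<r<r_0$ and $0<T\le1$, we now take $t=\log r$ and $s=\log(Tr)$, noting that \eqref{eq:A} and \eqref{eq:B} hold trivially when $s=t$. From \eqref{eq:A}, \eqref{eq:lin} and \eqref{eq:B} we obtain
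\[ T^{-\mu}\le\frac{L(0,r)}{l(0,Tr)}\le C^2\,\frac{l(0,r)}{L(0,Tr)}\le C^2T^{-\nu}, \]
and this chain contains all four of the required inequalities.
\end{proof}

\section{Iteration near strongly superattracting fixed points}\label{sect:iter}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
We conjugate by a translation to arrange that $x_0=0$. The hypothesis on the fixed point means that $\mu>1$. Theorem~\ref{thm:shell}, applied at $0$, gives
\begin{equation}\label{eq:pair}
\frac1{C^2}\left(\frac{|y|}{|x|}\right)^{\nu}\le\frac{|f(y)|}{|f(x)|}\le C^2\left(\frac{|y|}{|x|}\right)^{\mu}
\qquad\mbox{for } 0<|y|\le|x|<r_0.
\end{equation}
Keeping $x$ fixed and letting $y$ be small, we find $0<\delta<\min\{1,r_0\}$ such that
\begin{equation}\label{eq:step}
|y|^{\nu+1}\le|f(y)|\le|y|/2\qquad\mbox{for } |y|<\delta.
\end{equation}
In particular, $f$ maps $B^*=B(0,\delta)\setminus\{0\}$ into itself. Define $T\in(0,1)$ by $C^2T^\mu=T$. Then \eqref{eq:pair} shows that, for $x,y\in B^*$,
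\begin{equation}\label{eq:inv}
|y|\le T|x|\quad\Longrightarrow\quad|f(y)|\le T|f(x)|.
\end{equation}

Let $F\subseteq\mathcal{A}(0)\setminus O^-(0)$ be compact and non-empty. The open sets $f^{-k}(B(0,\delta))$ increase with $k$ and cover $F$, so $f^j(F)$ is a compact subset of $B^*$ for some $j\in\N$. Choose $N\in\N$ with $2^{-N}\delta\le T\min_F|f^j|$, and put $\alpha=(\nu+1)^N$. For all $x,y\in F$, the upper bound in \eqref{eq:step} gives $|f^{j+N}(y)|\le T|f^j(x)|$, and \eqref{eq:inv} passes this inequality on to all later iterates. Using also the lower bound in \eqref{eq:step} $N$ times, we conclude that
\[ 0<|f^k(y)|^\alpha\le|f^{k+N}(y)|\le T|f^k(x)|<|f^k(x)|<1\qquad\mbox{for all } k\ge j. \]
The case $F=\{x,y\}$ proves (i). Taking logarithms gives $0<\log|f^k(x)|/\log|f^k(y)|<\alpha$, and (ii) follows by symmetry in $x$ and $y$.
\end{proof}

\begin{rem}
Inequality \eqref{eq:lin} is the linear distortion bound quoted in \cite{FN}. Inequality \eqref{eq:pair} does not require $\mu>1$, and with $x$ fixed it is the two-sided local H\"older estimate quoted there. Both have thus been proved along the way.
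\end{rem}

\end{document}
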